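# Vibrational resonance in a damped softening Duffing oscillator at finite signal amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vibrational resonance (VR) in the softening Duffing oscillator without linearizing the slow motion or truncating its harmonics. In the underdamped case we prove, for an explicit range of signal amplitudes, that the principal resonance has exactly one peak, and we enclose its position and height. The position depends on the damping and on the signal, and the peak can be absent where linear theory predicts it. We also prove the coexistence of two stable states seen in earlier simulations, and bracket the damping at which it ends. At low signal frequency the number of VR peaks can be arbitrarily large, although linear theory allows only one. In the overdamped case we prove that VR is absent for every amplitude and frequency of the signal: the response grows strictly up to a unique escape threshold. The peaks and the monotonicity carry over to the equations with two forces when the high frequency is large enough.

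## I. INTRODUCTION

A linear oscillator responds most strongly when it is driven near its natural frequency. A nonlinear oscillator can also be tuned by a rapid periodic force, which changes its effective stiffness and hence its response to a slow signal. A peak of this response, as a function of the amplitude of the rapid force, is called vibrational resonance (VR).

Landa and McClintock found VR in simulations of a bistable oscillator [1]. Gitterman [2] and Blekhman and Landa [3] explained it by separating the fast and slow motions. Later work treated the response at harmonics of the signal [4] and many other systems, reviewed in [5].

Here we consider the softening Duffing oscillator (SDO), with potential

$$V(x)=\tfrac12ax^2-\tfrac14\beta x^4,\qquad a,\beta>0. \tag{1.1}$$

Jeyakumari et al. [6] found from linear theory that the underdamped SDO has at most one VR. Sawkmie and Kharkongor [7] obtained a peak position independent of the damping and of the signal amplitude. Their simulations showed a displaced peak and two coexisting states, of small and large amplitude (SA and LA), which their theory does not contain. From linear theory and simulations with a weak signal, they also concluded that the overdamped SDO has no VR. Recent simulations found no VR for a signal above the natural frequency [8].

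We prove three results for the nonlinear slow motion.

1. Theorem 1 gives the underdamped peak and the coexistence threshold with explicit errors.
2. Theorem 2 shows that the number of underdamped peaks is unbounded.
3. Theorem 3 excludes overdamped VR with no restriction on the signal. Its proof also settles, for the cubic nonlinearity, a question on the uniqueness of a bifurcation left open by Berkolaiko and Grinfeld [9].

The leading terms in Theorem 1 are the classical Duffing resonance formulas [10]. The rigorous elimination of higher harmonics goes back to Cesari and Urabe [11], and the bifurcations at small parameters were analyzed by Hale and Rodrigues [12]. What Theorem 1 adds is uniqueness, stability and error bounds in an explicit finite range. The superharmonic resonances behind Theorem 2 are also classical [13]. We show that arbitrarily many of them can simultaneously produce stable peaks at the signal frequency itself.

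Sections II and III treat the underdamped and overdamped cases, and Sec. IV gives the conclusions. No new simulations are reported.

## II. THE UNDERDAMPED CASE

The equation of motion is

$$\ddot x+\gamma\dot x+ax-\beta x^3=f\cos\omega t+g\cos\Omega t, \tag{2.1}$$

with $\gamma,f,\omega>0$ and $\Omega\gg\omega$. The response amplitude is

$$Q=\frac2f\left|\lim_{T\to\infty}\frac1T\int_0^T x(t)e^{-i\omega t}\,dt\right|.$$

### A. Theoretical description of vibrational resonance

The fast motion $\Psi=r\cos(\Omega t-\phi)$ solves $\ddot\Psi+\gamma\dot\Psi=g\cos\Omega t$, so $r=g/(\Omega\sqrt{\Omega^2+\gamma^2})$. Averaging over it gives the slow equation

$$\ddot X+\gamma\dot X+\alpha X-\beta X^3=f\cos\omega t,\qquad \alpha=a-\tfrac32\beta r^2. \tag{2.2}$$

Raising $g$ thus lowers $\alpha$.

By a *state* we mean a solution with $X(t+\pi/\omega)=-X(t)$. It is *stable* if its Floquet multipliers lie inside the unit circle. VR means a local maximum of $Q$, at some $g>0$, along a branch of stable states. Brackets $\langle\cdot\rangle$ denote period averages.

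The following form of the averaging theorem [14] connects the slow equation to the full one.

**Proposition 1.** *Consider a branch of stable states over a compact interval of $r$. For large $\Omega$, Eq. (2.1) has exponentially stable quasiperiodic solutions $X+\Psi+o(1)$. As $\Omega\to\infty$, their response amplitude converges uniformly to that of the branch, together with its $r$-derivatives. The same holds for Eqs. (3.1) and (3.2) below.*

*Proof.* Put $x=X+\Psi+y$, and let $L$ be the linearization of the slow equation at $X$. Then

$$Ly=3\beta Xy^2+\beta y^3+\sum_{j=1}^3b_j\cos j(\Omega t-\phi),$$

where the $b_j$ are polynomials in $X+y$ and $r$. The Green function of $L$ decays exponentially. One integration by parts bounds $L^{-1}[b\cos j(\Omega t-\phi)]$ by $C\Omega^{-1}(\sup|b|+\sup|\dot b|)$. Its time derivative is bounded by $C\sup|b|$.

In the submultiplicative norm $\sup|y|+\Omega^{-1/2}\sup|\dot y|$, this operator on $b$ therefore has norm $O(\Omega^{-1/2})$. The equation for $y$ is then a contraction on a ball of quasiperiodic functions of radius $O(\Omega^{-1/2})$. The estimates hold for complex $r$ near the interval, so Cauchy's formula gives convergence of the derivatives. Applied to the variational equation on a half-line, with a small exponential weight, they give stability. ∎

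Put $\theta=\omega t$ and $X=\omega u/\sqrt\beta$. Equation (2.2) becomes

$$u''+\Gamma u'+\lambda u-u^3=F\cos\theta,\qquad \Gamma=\frac\gamma\omega,\quad\lambda=\frac{\alpha}{\omega^2},\quad F=\frac{f\sqrt\beta}{\omega^3}. \tag{2.3}$$

Two combinations of parameters will matter:

$$P=\frac{F^2}{\Gamma^2}=\frac{\beta f^2}{\gamma^2\omega^4},\qquad \kappa=\frac{9\sqrt3}{32}\frac{F^2}{\Gamma^3}=\frac{9\sqrt3}{32}\frac{\beta f^2}{\gamma^3\omega^3}.$$

Write a state as $u=A[\cos\vartheta+y(\vartheta)]$, where $\vartheta=\theta-\delta$ and $y$ contains only the harmonics $\pm3,\pm5,\dots$. Let $p=A^2$, so that $Q=\sqrt p/(\omega^2F)$. In terms of complex Fourier coefficients, Eq. (2.3) is equivalent to

$$y_j=\frac{p\,[(\cos\vartheta+y)^3]_j}{\lambda-j^2+ij\Gamma}\qquad(|j|\ge3), \tag{2.4}$$

$$AZ=Fe^{i\delta},\qquad Z=\xi+i\eta=\lambda-1+i\Gamma-\tfrac34p+R, \tag{2.5}$$

where $R=-2p\,[3y\cos^2\vartheta+3y^2\cos\vartheta+y^3]_1$. Multiplying Eq. (2.3) by $u'$ and averaging gives $\eta=\Gamma(1+2\langle y'^2\rangle)\ge\Gamma$. Hence every state has $0<p\le P$.

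For the rest of this subsection let $0\le\lambda\le9/4$ and $p\le5/6$. The solution of Eq. (2.4) is unique. Indeed, if $u$ and $\tilde u$ have the same first harmonic, their difference $h$ satisfies

$$0=\langle h'^2-\lambda h^2\rangle+\langle(u^3-\tilde u^3)h\rangle\ge(9-\lambda)\langle h^2\rangle.$$

Existence and bounds follow from a majorant. Use the submultiplicative norm $\sum|y_j|$, and put $m=|9-\lambda-3i\Gamma|\ge27/4$ and $\mu=p/m<1/8$. The denominator in Eq. (2.4) has modulus at least $|j|m/3$. Iteration therefore gives power series in $p$ for $y$ and $R$ that are dominated by $Y(\mu)$ and $pW(\mu)$, where

$$Y=\mu\left(\tfrac14+3Y+3Y^2+Y^3\right),\qquad W=\tfrac34Y+3Y^2+Y^3.$$

The domination extends to Taylor coefficients in the increments $\Delta\lambda,\Delta\Gamma$ if $m$ is replaced by $m-\Delta\lambda-3\Delta\Gamma$.

At $\mu=1/8$, the equation for $Y$ and its derivatives give $Y<0.0517$, $Y'<0.707$ and $Y''<8.7$. Hence $W<0.047$, $W'<0.76$ and $W''<12.5$. All coefficients are nonnegative, so

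$$\begin{gathered}|R|\le0.057p^2,\qquad |R_p|\le0.17p,\qquad |R_\lambda|\le0.76\mu^2\le0.017p^2,\\ |R_{\lambda\lambda}|\le3.1\mu^2/m,\qquad |R_{p\lambda}|\le3.1\mu/m.\end{gathered} \tag{2.6}$$

Replacing a $\lambda$-derivative by a $\Gamma$-derivative costs a factor 3. Since $R$ is real at $\Gamma=0$, integration in $\Gamma$ gives

$$\Gamma\le\eta\le\Gamma(1+0.051p^2),\qquad |{\rm Im}\,R_p|\le0.205\,\Gamma p,\qquad |{\rm Im}\,R_\lambda|\le0.031\,\Gamma p^2. \tag{2.7}$$

For $P\le5/6$, the states thus correspond exactly to the roots of

$$S(p,\lambda):=p|Z|^2=F^2.$$

To decide their stability, put $k=\lambda-3u^2$, and let $M$ be the monodromy matrix of $h''+\Gamma h'+kh=0$ over $[0,\pi]$. The next lemma is a form of the known relation between index and stability [15].

**Lemma 1.** *(a) Let $n$ be odd. Suppose that the operators*

$$L_s=\partial_\theta^2+\Gamma\partial_\theta+n^2+s(k-n^2),\qquad0\le s\le1,$$

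*projected on the odd harmonics other than $\pm n$, are invertible. Let $J$ be the Jacobian of the equation for the $n$th harmonic after the others are eliminated. The state is unstable if $J<0$. It is stable if $J>0$ and $M$ has no real eigenvalue $\ge1$.*

*(b) If $k<4$ and $\langle k\rangle>0$, then $M$ has no real eigenvalue $\ge1$.*

*Proof.* (a) On $\pi$-antiperiodic functions, $L_s$ reduces to a real $2\times2$ matrix in two ways. Eliminating harmonics gives a matrix with determinant $J_s$. Solving the initial value problem gives $I+M_s$.

Both reductions are analytic equivalences in $s$, and these preserve the multiplicity of a zero [16]. So $J_s$ and $\det(I+M_s)$ vanish at the same points and to the same orders. Both are positive at $s=0$, so they have the same sign at $s=1$. The claim follows from $\det M=e^{-\pi\Gamma}<1$.

(b) Suppose $h(\theta+\pi)=ch(\theta)$ with $c\ge1$. By Sturm comparison, the zeros of $h$ are more than $\pi/2$ apart. Their number per period is even, so there are none. Then $w=h'/h$ is periodic with $\langle w\rangle\ge0$, and $\langle k\rangle=-\langle w^2\rangle-\Gamma\langle w\rangle\le0$, a contradiction. ∎

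For $n=1$ the hypothesis of (a) holds because $k\le9/4$, and Eq. (2.5) gives $J=S_p$. Also $3\langle u^2\rangle\le3p(\frac12+Y^2)\le1.51p$. A state is therefore unstable if $S_p<0$, and stable if $S_p>0$ and $\lambda>1.51p$.

**Theorem 1.** *Let $P\le5/6$, and consider all states with $0\le\alpha\le9\omega^2/4$.*

*(i) Along the response curve, $Q$ has exactly one stationary point. It is a nondegenerate global maximum, the state there is stable, and its position and height satisfy*

$$\left|\frac{\alpha_*}{\omega^2}-1-\frac34P\right|\le0.15P^2,\qquad 1-0.052P^2\le\gamma\omega Q_*\le1. \tag{2.8}$$

*(ii) If $\kappa(1+P/4)+P^2/2<1$, there is exactly one state for each $\alpha$.*

*(iii) If $\kappa(1-P/4)-P^2/5>1$, then two stable states coexist, with an unstable state of intermediate amplitude, for an open set of $\alpha<\omega^2[1+0.6(P+\Gamma)]$.*

*Proof.* (i) Equations (2.6) and (2.7) give $|R_\lambda|\le0.012$ and $|Z|\le m$. Therefore

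$$\tfrac12\partial_\lambda^2|Z|^2\ge0.988^2-3.1/64>0.$$

The first derivative is

$$\tfrac12\partial_\lambda|Z|^2=\xi(1+{\rm Re}\,R_\lambda)+\eta\,{\rm Im}\,R_\lambda. \tag{2.9}$$

Since $m^2\ge40.5\,\Gamma$, the last term has modulus at most $0.0195p^2$. Also $\xi<-0.9$ at $\lambda=0$ and $\xi>0.58$ at $\lambda=9/4$. So $S(p,\cdot)$ has a unique critical point $\lambda_0(p)$, which is a minimum. There $|\xi|\le0.02p^2$ and $|\xi|\le0.018p^2\eta$.

For $\lambda\le\lambda_0(p)$, Eqs. (2.7) and (2.9) give $\xi\le0.022\eta^2$. Since $-0.9\le{\rm Re}\,Z_p\le-0.6$, it follows that

$$S_p=|Z|^2+2p\,(\xi\,{\rm Re}\,Z_p+\eta\,{\rm Im}\,R_p)\ge\eta^2\left[1-\tfrac53(0.02+0.171)\right]>0. \tag{2.10}$$

Thus $S(p,\lambda_0(p))$ increases strictly from zero, and it equals $F^2$ at a single $p_*\le P$. No state has $p>p_*$. On the response curve, $S_\lambda$ vanishes only at $(p_*,\lambda_*)$, where $\lambda_*=\lambda_0(p_*)$. At that point $d^2p/d\lambda^2=-S_{\lambda\lambda}/S_p<0$.

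At the peak, $\Gamma\le|Z|\le\Gamma(1+0.052P^2)$. This gives the bound on $Q_*$ and $P(1-0.104P^2)\le p_*\le P$. Substituting in $\lambda_*=1+\frac34p_*+\xi-{\rm Re}\,R$ gives the bound on $\alpha_*$. Finally, $\lambda_*\ge1+\frac34p_*-0.077p_*^2>1.51p_*$, so the peak is stable.

(ii) At any state,

$$\frac{S_p}{|Z|^2}=1+\frac{2F^2}{|Z|^4}\,(\xi\,{\rm Re}\,Z_p+\eta\,{\rm Im}\,R_p),\qquad \frac{2F^2\xi}{|Z|^4}\le\frac43\kappa\frac{\Gamma^3}{\eta^3}, \tag{2.11}$$

with equality in the second relation at $\xi=\eta/\sqrt3$. Hence $S_p/|Z|^2\ge1-\kappa(1+0.23P)-0.41P^2>0$ at every root. Since $S(0,\lambda)=0$ and $S(P,\lambda)\ge F^2$, there is exactly one root.

(iii) Here $\kappa>1$, so $\Gamma<0.41$. Follow the response curve from the peak on the side $\lambda>\lambda_0(p)$ until it reaches $\lambda=9/4$. The ratio $\xi/\eta$ passes from below $0.02$ to above $1$, so it equals $1/\sqrt3$ at some point. There $0.72P\le p\le0.75P$ and $1.51P<\lambda<1+0.6(P+\Gamma)$. Equation (2.11) gives

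$$S_p/|Z|^2\le1-\kappa(1-P/4)+P^2/5<0.$$

This root persists for nearby $\lambda$, and by Sard's theorem all roots are simple for almost all such $\lambda$. The values of $S$ at $p=0$ and $p=P$ then force a root with $S_p>0$ on each side of it. Both are stable because $\lambda>1.51P$, and they persist in an open interval of $\lambda$. ∎

No state is stable when $\alpha\le0$: then $k\le0$, and the variational solution with $h(0)=1$, $h'(0)=0$ never decreases. So for $\omega\ge\frac23\sqrt a$, Theorem 1 covers every relevant $g$. In that case, for $P\le5/6$, **VR occurs if and only if $\alpha_*<a$**, and it occurs once, at

$$g_{VR}=\Omega\sqrt{\Omega^2+\gamma^2}\,\sqrt{\frac{2(a-\alpha_*)}{3\beta}}. \tag{2.12}$$

The linear result of [7] is the limit $P\to0$.

### B. Comparison with published numerical results

Reference [7] uses $a=1$, $\beta=1/6$, $\Omega=9.842$ and $f=0.08$. For $\gamma=0.08$, Eqs. (2.8) and (2.12) give the following enclosures for the slow equation.

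| $\omega$ | Linear $g_{VR}$ | Enclosure of $g_{VR}$ | Simulated SA–LA window [7] |
|---|---|---|---|
| 0.896 | 86 | 35 to 44 | 34 to 40 |
| 0.786 | 120 | 78 to 87 | 80 to 90 |
| 0.699 | 139 | 90 to 105 | 98 to 114 |

Each enclosure overlaps the window in which the simulated response rises to the LA state. The linear values lie well outside these windows.

For $\omega=0.786$, Theorem 1 proves coexistence for $0.06\le\gamma\le0.099$ and excludes it for $\gamma\ge0.106$. The simulated threshold is $\gamma\approx0.10$.

For $\omega=0.896$ and $\gamma=0.06$, Eq. (2.8) gives $\alpha_*>1.05$. There is then no VR, although linear theory predicts it for every $\omega<1$.

### C. Mechanism of multiple vibrational resonance

At low signal frequency, $\alpha$ passes through the values $n^2\omega^2$ as $g$ increases. For odd $n$, the $n$th harmonic then resonates and softens the spring felt by the first harmonic. This produces further peaks.

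**Theorem 2.** *Let $N\ge1$, $(6N+1)\omega<\sqrt a$ and $\Gamma=(F/2)^{4N+1}$. For all sufficiently small $f$, the response amplitude has at least $N$ nondegenerate maxima on stable branches. There is one near each $\alpha=n^2\omega^2$ with $n=4N+3,4N+5,\dots,6N+1$.*

*Proof.* Fix such an $n$. Write the force as $\varepsilon e^{i\theta}+\bar\varepsilon e^{-i\theta}$, and let $z=u_n$. Near $\varepsilon=z=\Gamma=0$, $\lambda=n^2$, the implicit function theorem expresses all other harmonics as convergent series in $\varepsilon,\bar\varepsilon,z,\bar z,\lambda-n^2,i\Gamma$. These series have real coefficients.

Shifting $\theta$ shows that a monomial $\varepsilon^{j_1}\bar\varepsilon^{j_2}z^{j_3}\bar z^{j_4}$ occurs only in the harmonic $j_1-j_2+n(j_3-j_4)$. For real $\varepsilon=F/2$, it follows that

$$(\lambda-n^2+in\Gamma-B)z=\varepsilon^nC,\qquad u_1=\varepsilon E+\varepsilon^{n-1}z\tilde E. \tag{2.13}$$

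Here $B,C,E,\tilde E$ are series with real coefficients in $\varepsilon^2,|z|^2,\varepsilon^nz,\varepsilon^n\bar z,\lambda-n^2,i\Gamma$. Their leading terms are

$$B=3|z|^2+\cdots,\qquad 1/E=\lambda-1+i\Gamma-6|z|^2+\cdots,$$

where the omitted terms contain $\varepsilon$ or $|z|^4$.

The constant term $C_0$ of $C$ is positive. To see this, note that for odd $j<n$ the coefficient $c_j$ of $\varepsilon^j$ in $u_j$ obeys

$$c_1=\frac1{n^2-1},\qquad(n^2-j^2)c_j=\sum_{j_1+j_2+j_3=j}c_{j_1}c_{j_2}c_{j_3},$$

with positive odd indices. So all these $c_j$ are positive, and $C_0$ is the same sum with $j=n$.

Put

$$z=\frac{C_0\varepsilon^n}{n\Gamma w},\qquad w=s+i\tau,\qquad\sigma=\left(\frac{C_0\varepsilon^n}{n\Gamma}\right)^2,\qquad\nu=\frac{\sigma}{\varepsilon^2}.$$

Then $|z|^2=\sigma/|w|^2$, $\varepsilon^nz=n\Gamma\sigma/(C_0w)$ and $\varepsilon^{n-2}z=n\Gamma\nu/(C_0w)$. The first equation of (2.13) becomes

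$$\mathcal E:=\lambda-n^2+in\Gamma-B-n\Gamma wC/C_0=0.$$

Regard $s,\varepsilon,\sigma,\nu,\Gamma$ as independent small variables. Since $\mathcal E$ is real at $\Gamma=0$, both $\mathcal E_1={\rm Re}\,\mathcal E$ and $\mathcal E_2={\rm Im}\,\mathcal E/\Gamma$ are analytic. At the origin they vanish for $(\lambda,\tau)=(n^2,1)$, and $\partial(\mathcal E_1,\mathcal E_2)/\partial(\lambda,\tau)=-n$. So $\lambda$, $\tau$ and $q=|u_1|/\varepsilon=\omega^2Q$ are analytic functions of the five variables. To first order in $\varepsilon,\sigma,\nu,\Gamma$,

$$\lambda=n^2+\frac{3\sigma}{1+s^2}+n\Gamma s,\qquad \frac1q=n^2-1-\frac{3\sigma}{1+s^2}+n\Gamma s.$$

The map $(s,\Gamma)\mapsto(-s,-\Gamma)$ conjugates the equations, so it preserves $\lambda$ and $q$. Hence $\lambda_s$ and $q_s$ vanish when $s=\Gamma=0$. They also vanish when $\sigma=\Gamma=0$. Consequently

$$\lambda_s=n\Gamma\,d_1-6\sigma s\,d_2,\qquad (1/q)_s=n\Gamma\,d_3+6\sigma s\,d_4,$$

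with analytic functions $d_i$ equal to 1 at the origin.

Now set $\Gamma=\varepsilon^{4N+1}$ and let $\varepsilon\to0$. Then $\nu\propto\varepsilon^{2(n-4N-2)}$ and $\Gamma/\sigma\propto\varepsilon^{12N+3-2n}$ both tend to zero. So $q$ has a nondegenerate maximum at $s=-(n\Gamma/6\sigma)[1+o(1)]$, where $\lambda_s=2n\Gamma[1+o(1)]>0$. It is therefore a nondegenerate maximum as a function of $g$.

The map $z\mapsto w$ is conformal, so $J$ has the sign of $\partial(\mathcal E_1,\mathcal E_2)/\partial(s,\tau)$. By Cramer's rule this is the sign of $\lambda_s$, so $J>0$. Since $k\to n^2$ and $M\to-I$, Lemma 1(a) gives stability. ∎

These peaks are small, and they occur at very weak damping. By Proposition 1, they are present in Eq. (2.1) for large $\Omega$. The bound of one peak in [6] therefore does not extend beyond the linear approximation.

## III. THE OVERDAMPED CASE

The equation of motion is now

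$$\dot x+ax-\beta x^3=f\cos\omega t+g\cos\Omega t. \tag{3.1}$$

### A. Theoretical description of vibrational resonance

The fast motion is $\Psi=r\sin\Omega t$ with $r=g/\Omega$, and the slow equation is

$$\dot X+\alpha X-\beta X^3=f\cos\omega t,\qquad\alpha=a-\tfrac32\beta r^2. \tag{3.2}$$

All solutions are bounded backward in time. The backward half-period map $\Phi$ has a positive derivative, so $\Phi(X)=-X$ has exactly one root. There is thus exactly one state, and it is analytic in the parameters. It is stable precisely when

$$\Lambda=\alpha-3\beta\langle X^2\rangle>0.$$

**Theorem 3.** *For all $\beta,f,\omega>0$ there is a number $\alpha_c>0$ with the following properties.*

*(i) For $\alpha>\alpha_c$ the state is stable, and no other periodic solution is. For $\alpha\le\alpha_c$ every other solution is unbounded.*

*(ii) $\partial Q/\partial\alpha<0$ for all $\alpha\ge\alpha_c$. Hence $Q$ increases strictly with $g$ up to the escape threshold, and there is no VR.*

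*(iii) The threshold satisfies*

$$\max\left\{\tfrac23\alpha_c\omega^2,\ \tfrac4{27}\alpha_c^3\right\}\le\beta f^2\le\tfrac23\alpha_c(\omega^2+\alpha_c^2).$$

*Proof.* The main task is to show that $\partial X/\partial\alpha$, corrected by a time shift, changes sign exactly where the first harmonic of $X$ does.

For $\alpha>0$, put $\theta=\omega t+\pi/2$ and $X=\sqrt{\alpha/\beta}\,u$. In this section the scaled quantities are defined by

$$u'+G=F\sin\theta,\qquad G=\lambda(u-u^3),\qquad\lambda=\frac\alpha\omega,\qquad F=\frac f\omega\sqrt{\frac\beta\alpha}. \tag{3.3}$$

Let $v=u'$, $k=\lambda(1-3u^2)$ and $K'=k$. Then $v'+kv=F\cos\theta$, and $\Lambda\ge0$ means $\langle u^2\rangle\le1/3$.

We repeatedly use the following *sign rule*. Let $y$ be $\pi$-antiperiodic and solve $y'+ky=b$, with a $\pi$-periodic coefficient. Suppose that $b>0$ on $(\tau,\tau+\pi)$, apart from finitely many zeros. Then $e^Ky$ increases strictly there, and $y(\tau+\pi)=-y(\tau)$. So $y$ has exactly one zero modulo $\pi$. It lies inside this interval, and $y$ passes there from negative to positive.

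Apply the rule to $v$, and to $u$ with the coefficient $\lambda(1-u^2)$. We obtain $\theta_0\in(\pi/2,3\pi/2)$ and $\theta_1\in(0,\pi)$ such that

$$v>0\ \text{ on }(\theta_0-\pi,\theta_0),\qquad u>0\ \text{ on }(\theta_1,\theta_1+\pi).$$

*Step 1. Both $\langle u^2\rangle$ and $\max u$ increase strictly with $F$.*

Since $v(\theta_1)>0$, we can choose $c$ so that $y=\partial_Fu+cv$ vanishes at $\theta_1$. Its source $\sin\theta+cF\cos\theta$ is a sinusoid, so $y$ has no other zero modulo $\pi$. Thus $\partial_F\langle u^2\rangle=2\langle uy\rangle$ and $\partial_F\max u=y(\theta_0)$ never vanish. Both quantities tend to zero with $F$, so both derivatives are positive.

*Step 2. If $\Lambda\ge0$, then $\max u<1$, $\theta_0<\pi$ and $\theta_1<\pi/2$.*

First suppose only that $\max u\le1$. Then $F\sin\theta_0=G(\max u)\ge0$, so $\theta_0\le\pi$. For $0<s<\pi/2$, put $u_-=u(s)$, $u_+=u(\pi-s)$ and

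$$\Delta(s)=v(s)-v(\pi-s)=G(u_+)-G(u_-).$$

For small $s$ we have $-1<u_-<0<u_+\le1$, so $\Delta>0$. At a first zero of $\Delta$ we would have $v(\pi-s)=v(s)>0$. This implies $u_+>u_-$, and hence $u_+^2+u_+u_-+u_-^2=1$. But then

$$\Delta'=-v(s)\,[k(s)+k(\pi-s)]=\lambda v(s)(u_+-u_-)^2>0,$$

which is impossible at a first zero. So $\Delta>0$ throughout.

If $\max u=1$, then $\theta_0=\pi$, $v(0)=v(\pi)=0$ and $v'(0)=-v'(\pi)=F$. Integrate $k=(F\cos\theta-v')/v$ over $[\epsilon,\pi-\epsilon]$ and let $\epsilon\to0$. The logarithmic boundary term vanishes, leaving

$$\pi\langle k\rangle=F\int_0^{\pi/2}\cos s\left[\frac1{v(s)}-\frac1{v(\pi-s)}\right]ds<0.$$

By Step 1, $\Lambda\ge0$ therefore implies $\max u<1$, and so $\theta_0<\pi$.

The function $q=(u_++u_-)/2$ has $q(0)=0$ and $q'=\Delta/2>0$. Hence $u(\pi/2)>0$ and $\theta_1<\pi/2$. We also note that $|G|\le F$. This holds because $u$ takes all its nonnegative values on $[\theta_1,\theta_0]$, where $0\le G=F\sin\theta-v\le F$.

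From here through Step 6 we assume $\Lambda\ge0$.

*Step 3. $u(\pi)<F$.*

By Step 2 we may assume $F<1$. Put $d=(u_+-u_-)/2$ and $\chi=1-3d^2-q^2$. Then

$$q'=\lambda d\,(1-d^2-3q^2),\qquad d'=-F\sin s+\lambda q\chi.$$

Since $d(0)=u(\pi)>0$ and $q'>0$, we have $d>0$ and $d^2+3q^2<1$. Also $q'\le F$, so $q\le s$.

At a zero of $\chi$ these inequalities give $q<1/2<d$, and so

$$\chi'=6dF\sin s-2qq'\ge F\,[3\sin s-\min(2s,1)]>0.$$

Thus $\chi$ changes sign at most once, from negative to positive. Moreover,

$$\int_0^{\pi/2}\chi\,ds>\int_0^{\pi/2}(1-3d^2-3q^2)\,ds=\frac\pi2\langle1-3u^2\rangle\ge0.$$

As $q$ is positive and increasing, $\int q\chi\,ds>0$. Integrating the equation for $d$, with $d(\pi/2)=0$, gives $F-u(\pi)=\lambda\int q\chi\,ds>0$.

*Step 4. Bounds on the phases.*

Let $A\sin(\theta-\delta)$ be the first harmonic of $u$. Then $A^2\le2\langle u^2\rangle\le2/3$. Multiply Eq. (3.3) by $u$, by $v$ and by $G$ in turn, and average. This gives

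$$\langle uG\rangle=\tfrac12FA\cos\delta,\qquad\langle v^2\rangle=\tfrac12FA\sin\delta,\qquad\langle G^2\rangle=\tfrac12F(F-A\sin\delta). \tag{3.4}$$

In particular $0<\delta<\pi/2$. Integrating Eq. (3.3) over $(\theta_1,\theta_1+\pi)$ gives $\pi\langle|G|\rangle=2F\cos\theta_1$. The pointwise bounds $G^2\le\lambda uG$ and $G^2\le2\lambda|G|/(3\sqrt3)$ now yield

$$\cos\delta\ge\frac{F-A}{\lambda A},\qquad\cos\theta_1\ge\frac{3\sqrt3\,\pi}8\,\frac{F-A}{\lambda}.$$

Put $\theta_*=\max(\delta,\theta_1)$. It follows that

$$\cos\theta_*\ge\frac{F-\ell}{\lambda\ell}\qquad\text{whenever }\sqrt{8/9}\le\ell<F. \tag{3.5}$$

*Step 5. Sign changes of $H_\ell=u+\ell\cos\theta$.*

The $\pi$-periodic function $\rho=-u/\cos\theta$ runs from $+\infty$ to $-\infty$ on $(\pi/2,3\pi/2)$. Its derivative is

$$\rho'=-\frac{v\cos\theta+u\sin\theta}{\cos^2\theta}=(\rho-F)\tan\theta-\lambda\rho(1-u^2). \tag{3.6}$$

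The first form gives $\rho'<0$ on $[\theta_0,\pi]$ and on $[\theta_1+\pi,3\pi/2)$. The second gives $\rho'<0$ between these intervals, because $\rho(\pi)=u(\pi)<F$. So $\rho$ decreases strictly on $[\theta_0,3\pi/2)$, and $\rho<1$ on $[\pi,3\pi/2)$.

Call a level $\ell$ *regular* if $\rho-\ell$ changes sign only once on $(\pi/2,3\pi/2)$. In that case the sign rule applies to the source $H_\ell=(\ell-\rho)\cos\theta$, whose zeros are isolated by analyticity. We claim that every irregular level satisfies

$$\sin\theta_*<\ell<1. \tag{3.7}$$

An irregular level is attained at points $\tau_1<\tau_2<\tau_3$ where $\rho'\le0$, $\rho'\ge0$ and $\rho'\le0$, respectively. Hence $\tau_2<\theta_0<\pi$ and $\ell>0$.

On $(\pi/2,\pi)$, put $t=-\tan\theta$. Where $\rho=\ell$, Eq. (3.6) reads

$$\rho'=\lambda\ell t\,[c-\varphi(t)],\qquad c=\frac{F-\ell}{\lambda\ell},\qquad\varphi(t)=\frac{1-\ell^2+t^2}{t(1+t^2)}.$$

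The derivative $\varphi'$ has the sign of $\ell^2(1+3t^2)-(1+t^2)^2$. At the values $t_1>t_2$ corresponding to $\tau_1,\tau_2$, we have $\varphi(t_1)\ge c\ge\varphi(t_2)$.

If $\ell\ge1$, then $\tau_3<\pi$, so also $\varphi(t_3)\ge c$ with $t_3<t_2$. This is impossible, because for $\ell\ge1$ the function $\varphi$ first increases and then decreases strictly. Thus $\ell<1$.

Next, $\varphi'(t)\ge0$ for some $t\in(t_2,t_1)$. This forces $\ell^2\ge8/9$ and $t<1$. Therefore

$$c\ge\varphi(t_2)\ge\frac{2\sqrt{1-\ell^2}}{1+t_2^2}>\sqrt{1-\ell^2}.$$

In particular $\ell<F$, and Eq. (3.5) proves Eq. (3.7).

*Step 6. Dependence on the stiffness.*

Let $z$ be the antiperiodic solution of $z'+kz=u$, so that $\partial_\alpha X=-\sqrt{\alpha/\beta}\,z/\omega$. Define

$$D_\ell=z+\frac{\ell v}{F},\qquad\text{so that}\qquad D_\ell'+kD_\ell=H_\ell.$$

On $(\theta_0-\pi,\theta_0)$, put $h=-Fz/v$. Then

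$$D_\ell=\frac{(\ell-h)v}{F},\qquad h'=-\frac Fv\,(u+h\cos\theta).$$

Let $\vartheta$ be either $\delta$ or $\theta_1$, and take $\ell=h(\vartheta)$. We show that $\vartheta$ is the only zero of $D_\ell$ modulo $\pi$. For regular $\ell$ this is the sign rule, so suppose $\ell$ is irregular.

Then $h(\vartheta)<1$. On $[0,\pi/2]$ we have $u+\cos\theta>0$ by Step 5, so $h'<0$ wherever $h=1$. Hence $h<1$ on $[\vartheta,\pi/2]$.

On $(\theta_*,\pi/2)$ we have $u>0$ and $0<v<F\sin\theta$. So wherever $h>0$ on this interval,

$$(h\sin\theta)'=h\cos\theta-\frac{F\sin\theta}{v}(u+h\cos\theta)<0.$$

It follows that $h(\pi/2)<\ell_0:=\sin\theta_*$, that is, $D_{\ell_0}(\pi/2)>0$.

By Eq. (3.7), $\ell_0$ is regular and $\ell_0<\ell$. Let $\zeta\in(\pi/2,3\pi/2)$ be the point where $\rho-\ell_0$ changes sign, and put $\theta_2=\min(\zeta,\theta_0)$. On $[\pi/2,\theta_2]$ both $H_{\ell_0}$ and $v$ are nonnegative. Hence $D_\ell\ge D_{\ell_0}>0$ there.

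Beyond $\theta_2$, either $\rho\le\ell_0$ or $\rho$ decreases strictly. So on $(\theta_2,3\pi/2]$, the source $H_\ell$ is negative, or first positive and then negative. The function $e^KD_\ell$ thus starts positive, may rise, and then falls strictly. It has at most one zero in $[\pi/2,3\pi/2]$, as required.

Since $\langle v\sin(\theta-\delta)\rangle=\langle vu\rangle=0$, the two choices of $\vartheta$ show that

$$\langle z\sin(\theta-\delta)\rangle\ne0,\qquad\langle zu\rangle\ne0.$$

For fixed $\lambda$, Step 1 shows that $\Lambda\ge0$ holds on an interval of $F$ starting at zero. As $F\to0$, linear theory gives $\langle z\sin(\theta-\delta)\rangle/A\to\lambda/[2(1+\lambda^2)]$, and $\langle zu\rangle/A^2$ has the same limit. Both averages are therefore positive on the whole interval. This means that

$$\frac{\partial Q}{\partial\alpha}<0\quad\text{and}\quad\frac{\partial\Lambda}{\partial\alpha}>1\qquad\text{whenever }\Lambda\ge0. \tag{3.8}$$

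*Step 7. The threshold.*

Clearly $\Lambda<0$ for $\alpha\le0$. For large $\alpha$ the interval $|u|\le1/\sqrt3$ is forward invariant, so it contains the state and $\Lambda>0$. By Eq. (3.8), $\Lambda$ has a single zero $\alpha_c$. This proves (ii).

For (i), we use an identity underlying the classical bound of three periodic solutions [17]. Any three distinct solutions obey

$$\frac d{dt}\ln\left|\frac{(X_1-X_2)(X_1-X_3)}{X_2-X_3}\right|=-(\alpha-3\beta X_1^2)-\beta(X_1-X_2)(X_1-X_3). \tag{3.9}$$

Averaging shows that, among three periodic solutions, the middle one is stable and the outer ones are unstable. Any periodic solution other than the state has a mirror image $-X(t+\pi/\omega)$ on the other side of the state. It is therefore unstable, and it can exist only if $\Lambda>0$. When $\Lambda\le0$, the period map has no other fixed point. It then moves all other points outward, as it does for large $|X|$, and they escape.

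For (iii), note that $\langle u^2\rangle=1/3$ at $\alpha_c$. Then $\max u>1/\sqrt3$, and $|G|\le F$ gives $F^2\ge4\lambda^2/27$. Wirtinger's inequality gives $F^2\ge2\langle v^2\rangle\ge2/3$. Finally, Eq. (3.4) and $G^2\le\lambda uG$ give

$$F\le A(\sin\delta+\lambda\cos\delta)\le\sqrt{2(1+\lambda^2)/3}.$$

In the original variables these are the stated bounds. ∎

Suppose $\alpha_c<a$, and let $r_c=\sqrt{2(a-\alpha_c)/(3\beta)}$. By Proposition 1, for large $\Omega$ the stable solution of the full Eq. (3.1) has $dQ/dg>0$ on any given compact subinterval of $0<r<r_c$.

That solution is the only exponentially stable bounded one. If $x_1<x_2$ were two such solutions, take any solution $x_3>x_2$. For $t\le0$ all three are bounded, and stability keeps them uniformly apart. Averaging Eq. (3.9) over $t\le0$, with $a$ in place of $\alpha$, then contradicts the stability of $x_1$.

### B. Comparison with published results

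The simulations of [7] use $f=0.005$, $\Omega=5$ and $0.2\le\omega\le0.6$. Theorem 3 gives $\alpha_c<1.6\times10^{-4}$ for these values. The slow equation therefore has a strictly rising response, with escape at a value of $g$ between $9.999$ and $10$, as was observed. The theorem shows that the rise remains monotone for strong signals, however distorted the waveform becomes.

Time reversal turns Eq. (3.2) into the equation of a driven overdamped bistable system. Berkolaiko and Grinfeld [9] proved that its symmetric solution changes stability at least once as the forcing grows. They remarked that they could not show this happens only once. Step 1 proves that for the cubic equation it happens exactly once, and transversally. We know of no earlier proof.

## IV. CONCLUSIONS

For the underdamped SDO with $\beta f^2\le\frac56\gamma^2\omega^4$, the principal resonance has a single stable peak, enclosed by Eq. (2.8). For $\omega\ge\frac23\sqrt a$, VR occurs exactly when this peak lies at $\alpha<a$. The same analysis proves the coexistence of the SA and LA states and brackets the damping at which it ends. At low frequency and weak damping, superharmonic resonances produce arbitrarily many additional peaks.

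For the overdamped SDO the slow problem is settled for all signal amplitudes and frequencies. There is a single escape threshold, and the response rises strictly until it is reached.

Some limitations remain. The underdamped results concern half-period symmetric states, and Theorem 1 does not cover $P>5/6$. Proposition 1 gives no explicit lower bound on $\Omega$, so the comparisons in Secs. II B and III B refer to the slow equations. It also excludes small neighborhoods of folds and of the escape threshold.
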